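\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CN}{\mathsf{CN}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hc}{\circledast}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\half}{\tfrac12}
\newcommand{\thalf}{\tfrac32}

\title{The $3$-category of conformal nets via localized intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels, Douglas, and Henriques proved that finite-index conformal nets, defects, sectors, and intertwiners form a symmetric monoidal $3$-category, in the precise sense of a dicategory object in symmetric monoidal categories. We give a short proof. A sector is generated by the maps from a vacuum sector that are linear away from one defect point. These maps can be multiplied vertically and horizontally, and almost all of the coherence isomorphisms merely rearrange such products. Twenty-three of the twenty-six axioms then hold for one common reason, two follow from locality, and the last reduces to a single equation between unitaries.
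\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background and results}
A conformal net describes a conformal field theory by assigning von Neumann algebras to intervals. Bartels, Douglas, and Henriques developed a coordinate-free theory of such nets~\cite{BDH1}, defined defects between nets and sectors between defects, and constructed fusion operations for both~\cite{BDH3}. In~\cite{BDH4} they assembled these into a $3$-category. This paper gives a short proof of their result, which comes in three forms.

\begin{theorem}\label{thm-tricat}
There is a tricategory whose cells of dimension $0$, $1$, $2$, and $3$ are the finite-index conformal nets, the defects, the sectors, and the intertwiners.
\end{theorem}

Write $\CN_0$ and $\CN_1$ for the groupoids of finite-index nets and of defects between them, and $\CN_2$ for the category of sectors. Douglas and Henriques introduced \emph{dicategory objects} in a $2$-category, which we recall in Appendix~\ref{app}. A dicategory object in the $2$-category $\mathsf{CAT}$ of categories has an underlying tricategory~\cite[Prop.~3.8, Thm.~4.3]{DH}. So Theorem~\ref{thm-tricat} follows from the next statement.

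\begin{theorem}\label{thm-cat}
The triple $(\CN_0,\CN_1,\CN_2)$ underlies a dicategory object in $\mathsf{CAT}$.
\end{theorem}

To account for tensor products, one passes to the $2$-category $\mathsf{SMC}$ of symmetric monoidal categories, strong symmetric monoidal functors, and monoidal transformations. We prove the following strongest form, which gives Theorem~\ref{thm-cat} on forgetting the tensor products.

\begin{theorem}\label{thm-smc}
The triple $(\CN_0,\CN_1,\CN_2)$ underlies a dicategory object in $\mathsf{SMC}$. Its compositions are the fusion of defects and the vertical fusion of sectors, and its whiskers are horizontal fusion with vacuum sectors.
\end{theorem}

From~\cite{BDH3} we take Haag duality for defects, the fusion operations, and the existence of a unitary isomorphism $\Omega$ between the vacuum sector of a fusion and the fusion of the vacuum sectors. These analytic results are also the starting point of~\cite{BDH4}, and we do not reprove them. The proof in~\cite{BDH4} needs, in addition, that $\Omega$ is natural and monoidal, three coherence properties of $\Omega$ (Lemmas J, K, and L there), and the perfectness of a diffeomorphism group. It then verifies the axioms one at a time by subdividing diagrams. We use none of these additional inputs: any choice of the unitaries $\Omega$ will do. No diagram is subdivided.

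Several ideas below are borrowed. Maps of sectors that are allowed to be non-linear near a defect point appear in~\cite{BDH4}, where the ``corner trick'' uses them to replace a sector in a diagram by a vacuum sector. The identity sectors twisted by diffeomorphisms, the use of inner covariance for the swap and the flip, and the reduction of one axiom to identity defects also come from~\cite{BDH4}. Computing with intertwiners out of the vacuum goes back to Doplicher, Haag, and Roberts~\cite{DHR} and is standard for Connes fusion~\cite{Wa,Gui}. Our frames are close in form to the localized bases of Jones~\cite{Jones}, and Lemma~\ref{lem-rec} is the usual uniqueness argument for dilations of completely positive maps~\cite{Pa}. Deriving the flip from the swap parallels the treatment of weak units by Joyal and Kock~\cite{JK}. What is different here is that the intertwiners are used to \emph{define} all of the structure.

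\subsection*{Overview}
We keep the labels [0-x], [1-x], [2-x], [3-x] of~\cite{BDH4} for the categories, functors, transformations, and axioms of a dicategory object.

In Section~\ref{sec0} we attach to a sector $H$ a space $X(H)$ of maps from a vacuum sector to $H$. The sector is determined by the \emph{kernel} $d\mapsto x^*dy$, for $x,y\in X(H)$. In Section~\ref{sec1} we show that vertical fusion composes kernels and horizontal fusion multiplies them. On kernels these operations are associative and satisfy the interchange law on the nose. In Section~\ref{sec2} this lets us define each compatibility transformation by a one-line formula on generators. In Section~\ref{sec3} we check the axioms by evaluating them on generators.

\setcounter{section}{-1}
\section{Nets, defects, sectors, and frames}\label{sec0}

\subsection*{[0-0] Conformal nets}
A conformal net $\A$ is a functor from intervals and embeddings to von Neumann algebras, subject to the axioms of~\cite[Def.~1.1]{BDH1}. We use the following ones. Embeddings induce injections. The algebras of subintervals with disjoint interiors commute (\emph{locality}). If $I=J\cup K$, then $\A(J)$ and $\A(K)$ generate $\A(I)$ (\emph{strong additivity}). A diffeomorphism of $I$ that is the identity near $\partial I$ is \emph{implemented} by a unitary in $\A(I)$, which is unique up to the center (\emph{inner covariance}).

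As in~\cite{BDH4}, the objects of $\CN_0$ are finite direct sums of irreducible nets of finite index. The center of $\A(I)$ is therefore spanned by the projections onto the summands, and it lies in the algebra of every subinterval.

\subsection*{[0-1] Defects}
A bicolored interval is white, black, or \emph{genuinely bicolored}. In the last case an interior \emph{defect point}, equipped with a local coordinate, divides it into a white and a black part. An $\A$-$\B$-defect is a functor $D$ on bicolored intervals that restricts to $\A$ on white intervals and to $\B$ on black ones, subject to the axioms of~\cite[Def.~1.7]{BDH3}. These include locality, strong additivity, and injectivity for embeddings of genuinely bicolored intervals.

Suppose a diffeomorphism of a bicolored interval $I$ is supported in the interior of a white or black subinterval $J$. A unitary that implements it on $D(J)$ also implements it on $D(I)$, by locality and strong additivity.

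\subsection*{[0-2] Sectors}
Let $S=\mathbb R/6\mathbb Z$, with \emph{upper} defect point $\frac12$ and \emph{lower} defect point $\frac72$. The arc $[\frac12,\frac72]$ is black and the other arc is white. The halves $S_\top=[-1,2]$ and $S_\bot=[2,5]$ are exchanged by $p\mapsto 4-p$. These are the coordinates of~\cite{BDH4}, shifted by one. For an interval $J\subset S$, let $J'$ be the closure of its complement.

Let $D$ and $E$ be $\A$-$\B$-defects. A $D$-$E$-sector is a Hilbert space with compatible normal actions of the algebras $D(I)$, for bicolored $I\subset S$ missing the lower defect point, and $E(I)$, for those missing the upper one. Algebras of intervals with disjoint interiors commute~\cite[Def.~2.2]{BDH3}. Given isomorphisms $\gamma\colon D\to D'$ and $\delta\colon E\to E'$ that agree on the nets, a morphism \emph{over} $(\gamma,\delta)$ is a bounded operator that intertwines the actions through $\gamma$ and $\delta$.

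The vacuum sector $H_0(D)=L^2(D(S_\top))$ is a $D$-$D$-sector, and $H_0\colon\CN_1\to\CN_2$ is a symmetric monoidal functor. \emph{Haag duality} says that if $J$ and $J'$ each contain a defect point in their interior, then $D(J)$ and $D(J')$ are each other's commutants on $H_0(D)$~\cite[Prop.~1.16]{BDH3}.

The source-and-target functors $\CN_1\to\CN_0\times\CN_0$ and $\CN_2\to\CN_1\times_{\CN_0\times\CN_0}\CN_1$ are strictly monoidal, and isomorphisms lift along them. As in~\cite{BDH4}, one keeps the genuinely bicolored algebras, respectively the Hilbert space, and composes the structure maps with the given isomorphisms. Monoidal structures on functors can be transported along these lifts, so both functors are fibrations in $\mathsf{SMC}$. In particular, every morphism of sectors is a morphism over identities followed by a unitary morphism.

\subsection*{Frames and kernels}
Put $T=[0,1]$ and $M(D)=D(T)$. For a $D$-$E$-sector $H$, let
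\[
X(H)=\{\,x\colon H_0(E)\to H \mid x \text{ is bounded and $E(T')$-linear}\,\}.
\]
This is an $M(D)$-$M(E)$-bimodule under composition. By Haag duality, $x^*dy\in M(E)$ for all $x,y\in X(H)$ and $d\in M(D)$. A morphism $t$ over $(\gamma,\delta)$ acts on $X(H)$ by $t(x)=t\circ x\circ H_0(\delta)^{-1}$. This action respects the bimodule structures, through $\gamma$ and $\delta$.

\begin{definition}
A \emph{frame} of $H$ is a family $(x_i)$ in $X(H)$ whose ranges span a dense subspace of $H$. Its \emph{kernel} is the family of normal linear maps
\[
k_{ij}\colon M(D)\to M(E),\qquad k_{ij}(d)=x_i^*\,d\,x_j .
\]
\end{definition}

We write $k_H$ for the kernel when the frame and the indices are understood. A small number $\e\in(0,\frac12)$ will be fixed in Section~\ref{sec-units}. Call $x\in X(H)$ \emph{left-local} if it commutes with $\A([0,\frac12-\e])$, \emph{right-local} if it commutes with $\B([\frac12+\e,1])$, and \emph{local} if it does both. Morphisms of sectors preserve these properties.

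\begin{lemma}\label{lem-frame}
The local elements of $X(H)$ form a frame. If $x$ and $y$ are left-local and $d\in D([\frac12-\e,1])$, then $x^*dy\in E([\frac12-\e,1])$. The mirror statement holds for right-local elements.
\end{lemma}

\begin{proof}
Let $J=[\frac12-\e,\frac12+\e]$. By strong additivity, the local elements are the $E(J')$-linear maps $H_0(E)\to H$. Take a slightly larger interval $I\supset J'$ and a diffeomorphism of $I$, supported away from $\partial I$ and the defect point, that moves $J'$ into $S_\bot$. It is implemented in $E(I)$, so $E(J')$ is conjugate in $E(I)$ to a subalgebra of $E(S_\bot)$. Hence $E(J')$ acts faithfully on $H_0(E)$. The ranges of the module maps from a faithful module span a dense subspace of any other module, which proves the first claim. For the second, $x$, $y$, and $d$ all commute with $E([\frac12-\e,1]')$, so Haag duality applies.
\end{proof}

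\begin{lemma}\label{lem-rec}
Let $H$ be a $D$-$E$-sector and $H'$ a $D'$-$E'$-sector, with frames $(x_i)$ and $(x'_i)$ indexed by the same set. There is at most one morphism $t\colon H\to H'$ over a given pair $(\gamma,\delta)$ with $t(x_i)=x_i'$ for all $i$. If the kernels agree, in the sense that $k'_{ij}\circ\gamma=\delta\circ k_{ij}$, then $t$ exists and is unitary.
\end{lemma}

\begin{proof}
We must have $t\,x_i\xi=x_i'H_0(\delta)\xi$, which determines $t$. If the kernels agree, then
\[
\langle x_i\xi,\;d\,x_j\eta\rangle=\langle x'_iH_0(\delta)\xi,\;\gamma(d)\,x'_jH_0(\delta)\eta\rangle
\]
for all $d\in M(D)$. The case $d=1$ shows that $t$ is a well-defined unitary, and the general case shows that it intertwines $D(T)$. It intertwines $E(T')$ because the $x_i$ and $x_i'$ do. By strong additivity it intertwines all the actions.
\end{proof}

\section{Compositions and identities}\label{sec1}

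\subsection{Identity and fusion of defects}

\subsubsection*{[1-1], [1-2]}
The identity defect $\one=\one_\A$ is the net $\A$ with the coloring ignored.

Let $D$ be an $\A$-$\B$-defect and $E$ a $\B$-$\mathcal C$-defect. For a genuinely bicolored interval $I$, form $I^+$ by replacing its black part by a black interval of length $\frac12$, and form ${}^+I$ by doing the same to its white part. Attach an auxiliary interval $J$ to the new end of each, and choose faithful modules $H$ over $D(I^+\cup J)$ and $K$ over $E(J\cup{}^+I)$. The fusion $(D\hc E)(I)$ is the algebra generated by the commuting actions of $D(I^+)$ and $E({}^+I)$ on the Connes fusion $H\boxtimes_{\B(J)}K$. It does not depend on $H$ and $K$. The white algebras map into it through $D$, and the black ones through $E$. We need three facts.

\begin{itemize}
\item[(F1)] The fusion $D\hc E$ is a defect~\cite[Thm.~1.44]{BDH3}. Fusion is a symmetric monoidal functor with a natural monoidal associator~\cite[Sec.~1.E, App.~A]{BDH3}. Embeddings of intervals, isomorphisms of defects, the monoidal constraints, and the associator all act in the evident way on the generating subalgebras.
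\item[(F2)] Let $\tilde I=I^+\cup{}^+I$ be $I$ with a white interval of length one inserted at the defect point. Then $(\one\hc E)(I)=E(\tilde I)$, compatibly with the generating subalgebras. To see this, take $H=L^2(\B(J))$, so that $H\boxtimes_{\B(J)}K=K$, and apply strong additivity. The mirror statement holds for $D\hc\one$.
\item[(F3)] For $\frac12<a<1$ and $0<b<\frac12$, the actions of $\B([a,1])\subset M(D)$ and $\B([0,b])\subset M(E)$ extend to a normal homomorphism $\B([a,1+b])\to M(D\hc E)$~\cite[Cor.~1.29]{BDH1}.
\end{itemize}

Since $T^+={}^+T=T$, the algebra $M(D\hc E)$ is generated by commuting images of $M(D)$ and $M(E)$. We leave the first map unnamed and call the second $\tau$. A normal map on $M(D\hc E)$ is determined by its values on the products $d\,\tau(d')$. We picture $M(D\hc E)$ on the interval $[0,2]$, with $\tau$ the shift by one, and similarly for longer fusions. For example, $M(\one\hc D)=D([0,2])$ with defect point $\frac32$, and $M(D\hc\one)=D([0,2])$ with defect point $\frac12$.

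\subsection{Identity and fusion of sectors}

\subsubsection*{[1-3] Vertical identity}
This is $H_0(D)$. The identity operator $1$ is a local one-element frame, and its kernel is the identity map.

\subsubsection*{[1-4] Vertical composition}
For a $D$-$E$-sector $H$ and an $E$-$F$-sector $K$, write $H\cdot K=H\boxtimes_{E(S_\top)}K$. This is a $D$-$F$-sector in which $D(S_\top)$ acts through $H$ and $F(S_\bot)$ acts through $K$~\cite[Sec.~2.C]{BDH3}. An element $x\in X(H)$ is $E(S_\bot)$-linear, so it induces a map $x\boxtimes1\colon K=H_0(E)\cdot K\to H\cdot K$. For $y\in X(K)$, put
\[
x\cdot y=(x\boxtimes 1)\circ y .
\]

\subsubsection*{[1-5], [1-6] Whiskers}
Now let $H$ be a $D$-$D'$-sector and $K$ an $E$-$E'$-sector, where $D\hc E$ is a fusion over $\B$. The horizontal fusion $H\hc K$ is the Connes fusion over $\B([1,3])$, where the arc $[1,3]$ of $H$ is identified with the arc $[-2,0]$ of $K$ by $p\mapsto1-p$. It is a $(D\hc E)$-$(D'\hc E')$-sector, in which the generating subalgebras act through $H$ and $K$~\cite[Sec.~2.B]{BDH3}. The whiskers are $H\hc E=H\hc H_0(E)$ and $D\hc K=H_0(D)\hc K$.

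By~\cite[Thm.~6.2]{BDH3} there exists a unitary isomorphism of sectors
\[
\Omega\colon H_0(D\hc E)\to H_0(D)\hc H_0(E).
\]
Choose one for each pair $(D,E)$. Elements $x\in X(H)$ and $y\in X(K)$ are linear over the two glued arcs, so we may put
\[
x\hc y=(x\boxtimes y)\circ\Omega .
\]
Finally, for arbitrary sectors we define $x\otimes y$ using the monoidal constraint of $H_0$.

\begin{lemma}\label{lem-prod}
The products $x\cdot y$, $x\hc y$, and $x\otimes y$ belong to $X(H\cdot K)$, $X(H\hc K)$, and $X(H\otimes K)$. For elements $d,d',m,m'$ of the appropriate algebras $M(-)$,
\begin{gather}
d(x\cdot y)=dx\cdot y,\qquad xm\cdot y=x\cdot my,\qquad (x\cdot y)m=x\cdot ym,\label{eq-v}\\
d\,\tau(d')(x\hc y)=dx\hc d'y,\qquad (x\hc y)\,m\,\tau(m')=xm\hc ym'.\label{eq-h}
\end{gather}
Products of frames are frames, with kernels
\begin{equation}\label{eq-k}
k_{H\cdot K}=k_K\circ k_H,\qquad k_{H\hc K}=k_H\hc k_K,\qquad k_{H\otimes K}=k_H\otimes k_K,
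\end{equation}
where $(k\hc k')(d\,\tau(d'))=k(d)\,\tau(k'(d'))$. The products $x\cdot y$ and $x\otimes y$ are left-local, or right-local, whenever both factors are. The product $x\hc y$ is left-local if $x$ is, and right-local if $y$ is.
\end{lemma}

\begin{proof}
The statements about $\otimes$ are clear. The algebra $F(T')$ is generated by $F(S_\bot)$ and the algebras of $[-1,0]$ and $[1,2]$. The map $x\boxtimes1$ commutes with $F(S_\bot)$ because this algebra acts through $K$, and with the other two because $x$ does. So $x\cdot y\in X(H\cdot K)$. The algebra $(D'\hc E')(T')$ is generated by $D'([3,6])$ and $E'([1,4])$, which commute with $x$ and $y$ respectively. So $x\hc y\in X(H\hc K)$.

Connes fusion respects composition and adjoints of module maps, and $\Omega$ is a unitary morphism of sectors. This gives \eqref{eq-v} and \eqref{eq-h}, hence the claims about locality. It also gives
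\begin{align*}
(x\cdot y)^*\,d\,(x'\cdot y')&=y^*(x^*dx')\,y',\\
(x\hc y)^*\,d\,\tau(d')\,(x'\hc y')&=(x^*dx')\,\tau(y^*d'y'),
\end{align*}
which is \eqref{eq-k}. If $(x_i)$ is a frame, the range projections of the $x_i$ have supremum $1$. The homomorphism $q\mapsto q\boxtimes1$ is normal, so the same is true of the $x_i\boxtimes1$. This applies to either fusion and either variable, so products of frames are frames.
\end{proof}

\subsection{Left and right identity sectors}\label{sec-units}

We first choose two diffeomorphisms $l,r\colon[0,2]\to[0,1]$. Let $f$ be a diffeomorphism supported in a small neighborhood $V$ of $\frac12$, with $f(\frac12)>\frac12$. Let $g$ be supported in $(0,1)$ and move $V$ off itself. The commutator $\theta=fgf^{-1}g^{-1}$ satisfies $\theta(\frac12)>\frac12$, that is, $\theta^{-1}(\frac12)<\frac12$. We can therefore choose $l$ equal to $\theta^{-1}$ near $[0,\frac12]$ and to $p\mapsto p-1$ near $[\frac32,2]$. Put $r=\theta l$. For a small enough $\e$, which we now fix,
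\[
l(p)=p-1\ \text{ near }[\thalf-\e,2],\qquad r(p)=p\ \text{ near }[0,\half+\e].
\]
Both maps are the identity near $0$ and a translation near $2$. By (F2) they induce isomorphisms
\[
\lambda\colon M(\one\hc D)\to M(D),\qquad \rho\colon M(D\hc\one)\to M(D).
\]

\subsubsection*{[1-7], [1-8]}
Inserting a white interval of length one at the upper defect point of $S$ gives a circle $\tilde S$, in which $T$ has become $[0,2]$. Extended by the identity of $T'$, the map $l$ is a diffeomorphism $\tilde S\to S$ that preserves the colors and the local coordinates. Pulling back the actions on $H_0(D)$ along it gives, by (F2), a $(\one\hc D)$-$D$-sector $i_l(D)$. The identity operator of $H_0(D)$ is a one-element frame $e_l$ of $i_l(D)$. Using $r$ in the same way gives a $(D\hc\one)$-$D$-sector $i_r(D)$ with frame $e_r$. We have
\[
d\,e_l=e_l\,\lambda(d),\qquad d\,e_r=e_r\,\rho(d).
\]
So the kernels are $\lambda$ and $\rho$, the element $e_l$ is right-local, and $e_r$ is left-local.

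Twisting the lower half of $H_0(D)$ instead, by the reflection of $l$ across the horizontal axis, gives a $D$-$(\one\hc D)$-sector $\bar\imath_l(D)$. The isomorphism $(\one\hc D)(S_\top)\to D(S_\top)$ given by $l$ induces a unitary $\bar e_l\colon H_0(\one\hc D)\to\bar\imath_l(D)$ of standard forms. This unitary is linear over the lower half and over $[-1,0]$ and $[1,2]$, so it is a one-element frame. Its kernel is $\lambda^{-1}$. Define $\bar\imath_r(D)$ and $\bar e_r$ likewise. We call these four sectors the \emph{unit sectors}.

\begin{lemma}\label{lem-functor}
The operations $\cdot$ and $\hc$ on sectors, and the four unit sectors $i$ with frames $e$, are symmetric monoidal functors compatible with source and target. They act on morphisms by
\[
(t\cdot t')(x\cdot y)=t(x)\cdot t'(y),\qquad (t\hc t')(x\hc y)=t(x)\hc t'(y),\qquad i(\gamma)(e)=e.
\]
Their monoidal constraints are $(x\cdot y)\otimes(x'\cdot y')\mapsto(x\otimes x')\cdot(y\otimes y')$, the same formula with $\hc$ in place of $\cdot$, and $e\otimes e\mapsto e$.
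\end{lemma}

\begin{proof}
If $t$ and $t'$ lie over identities, then $t\boxtimes t'$ satisfies the required formula. If they are unitary, Lemma~\ref{lem-rec} provides the morphism, because the kernels agree by \eqref{eq-k} and (F1). Every pair $(t,t')$ is a composite of pairs of these two kinds. In the same way, Lemma~\ref{lem-rec} provides $i(\gamma)$ and the monoidal constraints, including those for the empty tensor product. Each identity required of a symmetric monoidal functor equates two morphisms that lie over the same isomorphisms of defects and, by the formulas, agree on a frame.
\end{proof}

\section{Compatibility transformations}\label{sec2}

Each transformation is defined by Lemma~\ref{lem-rec}: we give its values on a frame and check that the two kernels agree.

\subsection{Transformations for compositions and whiskers}
The transformation [2-12] is the associator of (F1). In the following table, $x$, $y$, $z$ range over all of $X(H)$, $X(K)$, $X(L)$. In [2-8], $H$ is a $D$-$D'$-sector and $K$ is an $E$-$E'$-sector.
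{\small
\[
\begin{array}{lll}
\text{[2-1]}& H_0(D)\cdot H\to H & 1\cdot x\mapsto x\\
\text{[2-2]}& H\cdot H_0(E)\to H & x\cdot1\mapsto x\\
\text{[2-3]}& (H\cdot K)\cdot L\to H\cdot(K\cdot L) & (x\cdot y)\cdot z\mapsto x\cdot(y\cdot z)\\
\text{[2-4], [2-5]}& H_0(D)\hc H_0(E)\to H_0(D\hc E) & 1\hc1\mapsto1\\
\text{[2-6]}& (H\cdot K)\hc E\to(H\hc E)\cdot(K\hc E) & (x\cdot y)\hc1\mapsto(x\hc1)\cdot(y\hc1)\\
\text{[2-7]}& D\hc(H\cdot K)\to(D\hc H)\cdot(D\hc K) & 1\hc(x\cdot y)\mapsto(1\hc x)\cdot(1\hc y)\\
\text{[2-8]}& (H\hc E)\cdot(D'\hc K)\to(D\hc K)\cdot(H\hc E') & (x\hc1)\cdot(1\hc y)\mapsto(1\hc y)\cdot(x\hc1)\\
\text{[2-9]}& (H\hc E)\hc F\to H\hc(E\hc F) & (x\hc1)\hc1\mapsto x\hc1\\
\text{[2-10]}& (D\hc E)\hc H\to D\hc(E\hc H) & 1\hc x\mapsto1\hc(1\hc x)\\
\text{[2-11]}& (D\hc H)\hc F\to D\hc(H\hc F) & (1\hc x)\hc1\mapsto1\hc(x\hc1)
\end{array}
\]}%
The first eight lie over identities, and the last three over associators. The kernels agree by \eqref{eq-k}. In the first four rows both kernels are $k_H$, $k_H$, $k_Lk_Kk_H$, and $\id$, respectively. In the next three they are $k_Kk_H\hc\id$, $\id\hc k_Kk_H$, and $k_H\hc k_K$. In the last three, both kernels apply $k_H$ to one factor of a threefold product and fix the other two.

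\subsection{Transformations for identity defects}

\subsubsection*{Inverses}
The frames $e_l\cdot\bar e_l$ and $\bar e_l\cdot e_l$ have identity kernels. Sending them to $1$ gives isomorphisms $i_l(D)\cdot\bar\imath_l(D)\to H_0(\one\hc D)$ and $\bar\imath_l(D)\cdot i_l(D)\to H_0(D)$. The same holds on the right.

\subsubsection*{[2-13], [2-14] Passes}
For a $D$-$E$-sector $H$, these are
\begin{align*}
(\one\hc H)\cdot i_l(E)&\to i_l(D)\cdot H, & (1\hc x)\cdot e_l&\mapsto e_l\cdot x\quad\text{for left-local }x,\\
(H\hc\one)\cdot i_r(E)&\to i_r(D)\cdot H, & (x\hc1)\cdot e_r&\mapsto e_r\cdot x\quad\text{for right-local }x.
\end{align*}
These families are frames by Lemmas~\ref{lem-frame} and~\ref{lem-prod}. We compare the kernels for the left pass; the right pass is symmetric.

The products $a\,\tau(d)$, with $a\in\A([0,\frac32-\e])$ and $d\in D([\frac12-\e,1])$, span a weakly dense subspace of $M(\one\hc D)$. Let $x$ and $y$ be left-local. By \eqref{eq-h}, $1\hc x$ commutes with $\A([0,1])$ and $\A([1,\frac32-\e])$, and hence with $a$. Also $x$ commutes with $\lambda(a)\in\A([0,\frac12-\e])$. Finally, $\lambda\tau$ fixes $d$, and by Lemma~\ref{lem-frame} it fixes $x^*dy$. So the two kernels take the values
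\[
\lambda\bigl(a\,\tau(x^*dy)\bigr)=\lambda(a)\,x^*dy\qquad\text{and}\qquad x^*\lambda\bigl(a\,\tau(d)\bigr)y=\lambda(a)\,x^*dy .
\]

\subsubsection*{[2-16], [2-17] Expansions}
These are
\begin{align*}
i_l(D)\hc E&\to i_l(D\hc E), & e_l\hc1&\mapsto e_l,\\
D\hc i_r(E)&\to i_r(D\hc E), & 1\hc e_r&\mapsto e_r.
\end{align*}
They lie over the associator, respectively its inverse, at the top, and over the identity at the bottom. Since $l$ is a translation on the black part, the map $\lambda$ for $D\hc E$ acts as $\lambda$ on $M(\one\hc D)$ and as the identity on $M(E)$, by (F1). So it equals $\lambda\hc\id$. The right expansion is symmetric.

\subsubsection*{[2-15], [2-18] Swap and flip}
Write $\oplus$ for juxtaposition of diffeomorphisms of intervals, and $\id$ for the identity of $[0,1]$. The diffeomorphism
\[
\varphi=(\id\oplus l)(r\oplus\id)^{-1}
\]
of $[0,2]$ is supported in $(\frac12+\e,\frac32-\e)$.

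\begin{lemma}\label{lem-sigma}
For each net $\A$ there are unitaries $\sigma\in\A([0,1])$ implementing $\theta$ and $w\in\A([\frac12+\e,\frac32-\e])$ implementing $\varphi$, natural in $\A$ and multiplicative under tensor products, such that
\begin{equation}\label{eq-key}
\lambda\bigl(\tau(\sigma)\,w\,\sigma\bigr)=\sigma=\rho\bigl(\tau(\sigma)\,w\,\sigma\bigr).
\end{equation}
Here the product is taken in $M(\one\hc\one)=\A([0,2])$.
\end{lemma}

\begin{proof}
Let $u_f$ and $u_g$ implement $f$ and $g$, and put
\[
\sigma=u_fu_gu_f^*u_g^*,\qquad w=\tau(\sigma)^*\,\lambda^{-1}(\sigma)\,\sigma^* .
\]
The central ambiguity in $u_f$ and $u_g$ cancels, so $\sigma$ and $w$ are natural and multiplicative. The first equation in \eqref{eq-key} is the definition of $w$. The second follows because $\rho=\Ad(\sigma)\circ\lambda$.

We have $r(l\oplus\id)=l(\id\oplus r)$, since both sides equal $l$ on $[0,\frac32]$ and $p\mapsto r(p-1)$ on $[\frac32,3]$. Hence $w$ implements
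\[
(\id\oplus\theta)^{-1}(l^{-1}\theta l)(\theta\oplus\id)^{-1}
=(\id\oplus l)(\id\oplus r)^{-1}\,l^{-1}r\,(l\oplus\id)(r\oplus\id)^{-1}=\varphi .
\]
So $w$ differs by a central unitary from an element of $\A([\frac12+\e,\frac32-\e])$, and therefore lies in that algebra.
\end{proof}

The swap and the flip are
\begin{align*}
i_l(\one)&\to i_r(\one), & e_l&\mapsto e_r\,\sigma,\\
i_r(D)\hc E&\to D\hc i_l(E), & e_r\hc1&\mapsto(1\hc e_l)\,w.
\end{align*}
The swap lies over identities, and the flip over the associator at the top and the identity at the bottom. In the flip, $w$ belongs to the middle net $\B$ and is viewed in $M(D\hc E)$ by (F3).

The kernels agree for the swap because $\rho=\Ad(\sigma)\circ\lambda$. For the flip we need $\id\hc\lambda=\Ad(w)\circ(\rho\hc\id)$ on $M(D\hc\one\hc E)$. This algebra is generated by $D([0,\frac12+\e])$, by $E([\frac52-\e,3])$, and by the algebras of $\B$ on $[\frac12+\e,1]$, $[1,2]$, and $[2,\frac52-\e]$. On the first two, $\id\hc\lambda$ and $\rho\hc\id$ agree, and their images commute with $w$. On the other three, they are induced by $\id\oplus l$ and $r\oplus\id$, which differ by $\varphi$.

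\begin{proposition}
All the isomorphisms of this section are natural and monoidal.
\end{proposition}

\begin{proof}
For [2-12] this is (F1). For the others, evaluate on the defining frames. By Lemma~\ref{lem-functor}, a morphism replaces each variable $x$ in a product by $t(x)$, and a monoidal constraint replaces each pair of variables $x,x'$ by $x\otimes x'$. Both substitutions preserve left- and right-locality and preserve the elements $1$ and $e$. By Lemma~\ref{lem-sigma} they also preserve $\sigma$ and $w$. They therefore commute with each defining formula, and Lemma~\ref{lem-rec} applies.
\end{proof}

\section{The coherence axioms}\label{sec3}

The axioms are listed in Appendix~\ref{app}. Apart from the pentagon [3-17] for defects, each is a diagram whose vertices are \emph{words}. A word is an expression built with $\cdot$ and $\hc$ from vacuum sectors, unit sectors, and sector variables $H_1,\dots,H_n$, each occurring once.

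Given local elements $x_j\in X(H_j)$, the \emph{standard element} of a word is obtained by replacing each $H_j$ by $x_j$, each vacuum sector by $1$, and each unit sector by its frame $e$. By Lemmas~\ref{lem-frame} and~\ref{lem-prod}, the standard elements form a frame. Call an isomorphism between words \emph{standard} if it sends each standard element to the standard element with the same $x_j$. Standard isomorphisms are closed under composition and inverses and, by Lemma~\ref{lem-functor}, under $\cdot$ and $\hc$.

Two composites of associators of defects with the same source and target are equal, since they agree on the generating subalgebras. This proves [3-17]. It also shows that the two sides of every other axiom lie over the same isomorphisms of defects. By Lemma~\ref{lem-rec}, it is enough to compare them on standard elements.

\subsection{Axioms without swap or flip}

\begin{proposition}
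Axioms {\rm[3-1]} to {\rm[3-19]}, {\rm[3-21]}, {\rm[3-22]}, {\rm[3-24]}, and {\rm[3-25]} hold, with all their variants. So do the triangle identities for the inverses of {\rm[1-7]} and {\rm[1-8]}.
\end{proposition}

\begin{proof}
We show that every edge of these diagrams is standard. The formulas for [2-1] to [2-11] hold for \emph{all} $x,y,z$, so they give standard isomorphisms when arbitrary words are substituted for $H,K,L$. The expansions and the isomorphisms for the inverses are standard by definition. Applying $H_0$, a unit sector, or a whisker to an associator of defects gives a standard isomorphism, by Lemma~\ref{lem-functor}.

Only the passes remain. A left pass at a word is standard if the standard elements of that word are left-local, and similarly on the right. Outside [3-24], passes are taken only at words that contain no unit sector, whose standard elements are local by Lemma~\ref{lem-prod}. In [3-24], the left pass is taken at $i_r(D)$ and the right pass at $i_l(D)$, and we know that $e_r$ is left-local and $e_l$ is right-local.
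\end{proof}

\subsection{Axioms for the flip}

\begin{proposition}
Axioms {\rm[3-20]} and {\rm[3-26]} hold, with their mirror images.
\end{proposition}

\begin{proof}
Each of these cycles contains one flip and one inverse flip, and its other edges are standard as before. We show that the two flips multiply the standard element on the right by $w$ and $w^*$, which then cancel.

In [3-20], the inverse flip is applied to the lower factor of a vertical composite, so it contributes $w^*$ by \eqref{eq-v}. The flip is applied to the upper factor and gives
\[
(e_r\hc1)\cdot(x\hc1)\;\longmapsto\;(1\hc e_l)w\cdot(x\hc1)=(1\hc e_l)\cdot w(x\hc1).
\]
Since $x$ is local, \eqref{eq-h} shows that $x\hc1$ commutes with $\B([\frac12+\e,1])$ and $\B([1,\frac32-\e])$, and hence with $w$. So the flip contributes $w$.

In [3-26], the flips contribute the image of $w$ under $M(D\hc E)\to M((D\hc E)\hc F)$ and the image of $w^*$ in $M(D\hc(E\hc F))$. The associator identifies the two maps from $\B([\frac12+\e,\frac32-\e])$, because it does so on the same two generating subalgebras.

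The mirror images are treated in the same way.
\end{proof}

\subsection{The axiom for the swap}

\begin{proposition}
Both versions of axiom {\rm[3-23]} hold.
\end{proposition}

\begin{proof}
The left version is the cycle
\begin{align*}
(i_r(\one)\hc D)\cdot i_l(D)&\xrightarrow{\ \text{flip}\ }(\one\hc i_l(D))\cdot i_l(D)\xrightarrow{\ \text{pass}\ }i_l(\one\hc D)\cdot i_l(D)\\
&\xrightarrow{\ \text{expansion}^{-1}}(i_l(\one)\hc D)\cdot i_l(D)\xrightarrow{\ \text{swap}\ }(i_r(\one)\hc D)\cdot i_l(D).
\end{align*}
Each edge sends the standard element to the standard element times a unitary of $M(D)$. By \eqref{eq-v} and \eqref{eq-h}, this unitary is $\lambda(w)$ for the flip, $1$ for the expansion, and $\lambda(\sigma)$ for the swap.

To compute the pass, let $v\in M(D)$ be any unitary with $\lambda(a)v=va$ for all $a\in\A([0,\frac12-\e])$. Then $e_lv$ is left-local, so the pass sends $(1\hc e_lv)\cdot e_l$ to $e_l\cdot e_lv$. Its unitary is therefore $v\,\lambda(\tau(v))^*$, whichever $v$ is used. The axiom reads
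\begin{equation}\label{eq-left}
\lambda(\sigma)\;v\,\lambda(\tau(v))^*\;\lambda(w)=1 .
\end{equation}

Let $c=\frac12-\frac\e2$. We may take $v\in\A([0,c])$, implementing a diffeomorphism of $[0,c]$ that agrees with $l$ on $[0,\frac12-\e]$ and is the identity near the endpoints. Then $\sigma$, $w$, and $\tau(v)$ lie in $\A([0,1+c])$, and $l([0,1+c])=[0,c]$. So the left side of \eqref{eq-left} is the image of an element of $\A([0,c])$ that does not depend on $D$. It suffices to treat $D=\one_\A$, for which $\A([0,c])\to M(D)$ is injective.

For $D=\one_\A$ we may instead take $v=\sigma^*$, because $\sigma\lambda(a)\sigma^*=\rho(a)=a$. Then \eqref{eq-left} becomes $\lambda(\sigma)\,\sigma^*\lambda(\tau(\sigma)w)=1$, which is the first equation of \eqref{eq-key}.

The right version is the cycle
\begin{align*}
(i_r(D)\hc\one)\cdot i_r(D)&\xrightarrow{\ \text{pass}\ }i_r(D\hc\one)\cdot i_r(D)\xrightarrow{\ \text{expansion}^{-1}}(D\hc i_r(\one))\cdot i_r(D)\\
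&\xrightarrow{\ \text{swap}^{-1}}(D\hc i_l(\one))\cdot i_r(D)\xrightarrow{\ \text{flip}^{-1}}(i_r(D)\hc\one)\cdot i_r(D).
\end{align*}
Now let $v\in M(D)$ be any unitary with $\rho(\tau(b))v=vb$ for all $b\in\B([\frac12+\e,1])$, so that $e_rv$ is right-local. The four edges contribute $v\rho(v)^*$, $1$, $\rho(\tau(\sigma))^*$, and $\rho(w)^*$. The axiom reads
\[
\rho(\tau(\sigma)w)^*\;v\,\rho(v)^*=1 .
\]
Taking $v\in\B([1-c,1])$ reduces this, as before, to the case $D=\one_\B$. There we may take $v=\sigma$, because $\sigma^*\rho(\tau(b))\sigma=\lambda(\tau(b))=b$. The result is the second equation of \eqref{eq-key}.
\end{proof}

This completes the proof of Theorem~\ref{thm-smc}.

\begin{remark}
For the canonical choice of $\Omega$ in~\cite{BDH3}, which is natural and monoidal, the functors $\cdot$ and $\hc$ of Lemma~\ref{lem-functor} are the usual fusion functors, since those satisfy the same formulas. Our 0-data and 1-data are then those of~\cite{BDH4}, except that there $r$ is the mirror image of $l$. That choice can be accommodated too. One writes $rl^{-1}$ as a product of commutators, using the perfectness theorem quoted in~\cite{BDH4}, and takes for $\sigma$ the corresponding product of unitaries. Nothing else in the proof changes.
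\end{remark}

\appendix
\section{Dicategory objects}\label{app}

We restate~\cite[Def.~3.3]{DH} in our notation. A pictorial version is in~\cite[App.~A]{BDH4}. A dicategory object in $\mathsf{SMC}$ consists of the following.

\subsubsection*{0-data}
Symmetric monoidal groupoids $C_0$ and $C_1$ and a symmetric monoidal category $C_2$, with globular source and target functors such that $C_1\to C_0\times C_0$ and $C_2\to C_1\times_{C_0\times C_0}C_1$ are fibrations.

\subsubsection*{1-data}
Symmetric monoidal functors [1-1] to [1-8], of the types given in Section~\ref{sec1}. The functors $i_l$ and $i_r$ must have inverses for vertical composition, witnessed by natural monoidal isomorphisms that satisfy the two triangle identities.

\subsubsection*{2-data}
Natural monoidal isomorphisms [2-1] to [2-18], of the types given in Section~\ref{sec2}.

\subsubsection*{3-axioms}
Each of the first seventeen axioms, and each of their variants, equates two composites of instances of [2-1] to [2-12] and their inverses.
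\begin{itemize}
\item[] [3-1] to [3-4]: the two vertical unit isomorphisms agree on identities, and the three unit triangles and the pentagon for vertical composition commute.
\item[] [3-5], [3-7]: the whiskers respect vertical units and associators.
\item[] [3-6], [3-8]: the switch [2-8] respects vertical identities and composition.
\item[] [3-9] to [3-12]: so do the whisker associators [2-9] to [2-11].
\item[] [3-13], [3-14]: the switch is compatible with the whisker associators.
\item[] [3-15] to [3-17]: the pentagons commute for three defects and one sector, and for four defects.
\end{itemize}
The remaining axioms involve identity defects, and their mirror images are also required.
\begin{itemize}
\item[] [3-18]: the pass at $H_0(D)$ is the composite of [2-1], [2-2], and [2-4] or [2-5], with the appropriate inverse.
\item[] [3-19]: the pass at $H\cdot K$ is the composite of the passes at $K$ and at $H$, up to [2-3] and [2-6] or [2-7].
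\item[] [3-23]: the two cycles displayed in Section~\ref{sec3} compose to the identity.
\end{itemize}
Finally, each of the cycles below composes to the identity. Here $H$ is a $D$-$D'$-sector. Each arrow consists of the evident 2-data or their inverses, and the last arrow returns to the first vertex.
{\small
\begin{align*}
\text{[3-20]}\quad&(i_r(D)\hc E)\cdot(H\hc E)\to(D\hc i_l(E))\cdot(H\hc E)\\
&\to(H\hc(\one\hc E))\cdot(D'\hc i_l(E))\to((H\hc\one)\hc E)\cdot(i_r(D')\hc E)\\
&\to((H\hc\one)\cdot i_r(D'))\hc E\to(i_r(D)\cdot H)\hc E\to{}\\[3pt]
\text{[3-21]}\quad&(D\hc i_r(E))\cdot(H\hc E)\to(H\hc(E\hc\one))\cdot(D'\hc i_r(E))\\
&\to((H\hc E)\hc\one)\cdot i_r(D'\hc E)\to i_r(D\hc E)\cdot(H\hc E)\to{}\\[3pt]
\text{[3-22]}\quad&i_l(D\hc E)\cdot(H\hc E)\to(\one\hc(H\hc E))\cdot i_l(D'\hc E)\\
&\to((\one\hc H)\hc E)\cdot(i_l(D')\hc E)\to((\one\hc H)\cdot i_l(D'))\hc E\\
&\to(i_l(D)\cdot H)\hc E\to(i_l(D)\hc E)\cdot(H\hc E)\to{}\\[3pt]
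\text{[3-24]}\quad&(\one\hc i_r(D))\cdot i_l(D)\to i_r(\one\hc D)\cdot i_l(D)\\
&\to(i_l(D)\hc\one)\cdot i_r(D)\to i_l(D\hc\one)\cdot i_r(D)\to{}\\[3pt]
\text{[3-25]}\quad&(i_l(D)\hc E)\hc F\to i_l(D\hc E)\hc F\to i_l((D\hc E)\hc F)\\
&\to i_l(D\hc(E\hc F))\to i_l(D)\hc(E\hc F)\to{}\\[3pt]
\text{[3-26]}\quad&(i_r(D)\hc E)\hc F\to(D\hc i_l(E))\hc F\to D\hc(i_l(E)\hc F)\\
&\to D\hc i_l(E\hc F)\to i_r(D)\hc(E\hc F)\to{}
\end{align*}}

\begin{thebibliography}{99}

\bibitem{BDH1} A.~Bartels, C.~L.~Douglas, A.~Henriques, \emph{Conformal nets I: Coordinate-free nets}, Int. Math. Res. Not. 13 (2015), 4975--5052. arXiv:1302.2604.

\bibitem{BDH3} A.~Bartels, C.~L.~Douglas, A.~Henriques, \emph{Fusion of defects} (Conformal nets III), Mem. Amer. Math. Soc. 258 (2019). arXiv:1310.8263.

\bibitem{BDH4} A.~Bartels, C.~L.~Douglas, A.~Henriques, \emph{Conformal nets IV: The $3$-category}, Algebr. Geom. Topol. 18 (2018), 897--956. arXiv:1605.00662.

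\bibitem{DHR} S.~Doplicher, R.~Haag, J.~E.~Roberts, \emph{Local observables and particle statistics I}, Comm. Math. Phys. 23 (1971), 199--230.

\bibitem{DH} C.~L.~Douglas, A.~Henriques, \emph{Internal bicategories}, arXiv:1206.4284.

\bibitem{Gui} B.~Gui, \emph{Categorical extensions of conformal nets}, arXiv:1812.04470.

\bibitem{Jones} C.~Jones, \emph{DHR bimodules of quasi-local algebras and symmetric quantum cellular automata}, arXiv:2304.00068.

\bibitem{JK} A.~Joyal, J.~Kock, \emph{Coherence for weak units}, arXiv:0907.4553.

\bibitem{Pa} W.~L.~Paschke, \emph{Inner product modules over $B^*$-algebras}, Trans. Amer. Math. Soc. 182 (1973), 443--468.

\bibitem{Wa} A.~Wassermann, \emph{Operator algebras and conformal field theory III}, Invent. Math. 133 (1998), 467--538.

\end{thebibliography}

\end{document}
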